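\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{Sharp Estimates for the Probabilities of Blowup and of Global Existence for a Semi-Linear SPDE}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the probability that a positive solution of
$du=(\Delta u+u^{1+\beta})\,dt+\kappa u\,dW_t$, with Dirichlet condition on a
smooth bounded domain, is global. For small initial values we find the exact
asymptotic form of the blowup probability. For large ones we prove matching
bounds in terms of the first eigenvalue of a Schr\"odinger operator. Both
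results hold for more general reaction terms. We also give a variational
formula, and use it to obtain the first two terms of the logarithm of the
probability of global existence for large multiples of a $C^2$ function.
\end{abstract}

\section{Introduction}

Fix $\kappa>0$, a standard one-dimensional Brownian motion $W$, and a smooth
bounded domain $D\subset\R^d$. This paper concerns the problem
\begin{equation}\label{spde}
\begin{aligned}
du(t,x)&=\big(\Delta u(t,x)+G(u(t,x))\big)\,dt+\kappa u(t,x)\,dW_t,&& t>0,\ x\in D,\\
u(0,x)&=f(x),&& x\in D,\\
u(t,x)&=0,&& t>0,\ x\in\partial D.
\end{aligned}
\end{equation}
Here $G(z)=zg(z)$ is locally Lipschitz on $[0,\infty)$, $g$ is nonnegative and
nondecreasing, and $0\le f\in L^\infty(D)$ is not zero. We write $T_f$ for the
time at which $\|u(t)\|_\infty$ blows up, and
\[
p(f)=\PP[T_f<\infty],\qquad q(f)=1-p(f),\qquad M=\|f\|_\infty,\qquad
b_t=\kappa W_t-\kappa^2t/2 .
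\]
The Dirichlet heat semigroup is $S_t=e^{t\Delta}$. The first eigenvalue of
$-\Delta$ is $\lambda_1$, with eigenfunction $\psi>0$, $\int_D\psi=1$.

For $G(z)=z^{1+\beta}$, $\beta>0$, Dozzi and L\'opez-Mimbela
\cite[Theorem 5 and Proposition 3]{DL} proved that
\begin{equation}\label{DL}
\PP\Big[\beta\int_0^\infty e^{\beta b_t}\|S_tf\|_\infty^\beta\,dt<1\Big]\le q(f)\le
\PP\Big[\beta\langle f,\psi\rangle^\beta\int_0^\infty e^{\beta(b_t-\lambda_1t)}\,dt\le1\Big].
\end{equation}
The two sides come from the methods of Weissler \cite{We} and Kaplan \cite{Ka}.
Estimates of this type have since been obtained for time-dependent coefficients
\cite{ALP}, systems \cite{SMK}, mixed fractional noise \cite{DKLT} and nonlocal
equations \cite{KSMNK}. Nonlinear noise that prevents blowup altogether is
studied in \cite{CZ}. As far as we know, the gap in \eqref{DL} has remained open.
For small multiples of $\psi$ the resulting bounds on $p$ differ by a constant
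factor. For large multiples of a continuous nonconstant function, the two sides
of \eqref{DL} differ in their exponential rate.

Our purpose is to find the true behaviour in both regimes. Section 2 collects
facts on the associated random equation. In Section 3 we prove that
\[
p(f)\sim C_*\langle f,\psi\rangle^{1+2\lambda_1/\kappa^2}
\qquad\text{as }\langle f,\psi\rangle\to0,
\]
with $C_*$ independent of $f$, under a necessary and sufficient condition on $G$.
Section 4 contains the main estimate. Let $q_0(M)$ be the probability, known
explicitly, that the solution of $dX=G(X)\,dt+\kappa X\,dW$, $X_0=M$, is global.
Let $\cE(f)$ be the first Dirichlet eigenvalue of $-\Delta+g(M)(1-f/M)$. For a
class of $G$ containing all powers $z^{1+\beta}$, and for every $f$ with $M\ge1$,
\[
q_0(M)\,e^{c\,\cE(f)}\le q(f)\le q_0(M)\,e^{C\,\cE(f)} .
\]
The last two sections treat $G(z)=z^{1+\beta}$. In Section 5 we express
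$\log q(f)$ through a convex deterministic control problem, up to an error
$O(M^{\beta/3})$. In Section 6 we deduce that, for $f\in C^2$ vanishing on
$\partial D$ and with maximum $1$,
\[
\log q(Af)=-\frac{2}{\kappa^2\beta}A^\beta+\frac{\Gamma+o(1)}{\kappa^2}A^{\beta/2}
\qquad\text{as }A\to\infty .
\]
The constant $\Gamma$ is positive exactly when $\Delta f<0$ at every maximum point.
In that case the existence criterion of \cite{DL} detects only an exponentially
small fraction of the global solutions.

Several ideas are borrowed. The power law for small data is analogous to the
Kesten--Goldie tails \cite{Go}. We use test functions in the manner of Baras and
Pierre \cite{BP}, and the concave truncation of Brezis et al.\ \cite{BCMR}. The
exponent $1/3$ arises as in Novikov's estimates for moving boundaries \cite{No}.
For $\kappa=0$, the influence of the shape of $f$ near its maximum on the life
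span was studied by Mizoguchi and Yanagida \cite{MY}.

\section{The random equation and a scalar diffusion}

By It\^o's formula (see \cite[Proposition 1]{DL}), $v=e^{-b_t}u$ solves
\begin{equation}\label{rpde}
\partial_tv=\Delta v+g(e^{b_t}v)\,v,\qquad v(0)=f,\qquad v|_{\partial D}=0 .
\end{equation}
We use the standard theory of such equations \cite{QS}, on domains, on $\R^d$ and
on a flat torus. For each continuous path $b$ there is a unique maximal mild
solution. It depends continuously on $b$, and it is classical for $t>0$ when $b$
is H\"older continuous. The comparison principle holds; in particular $v$
increases with $f$, with $b$ and with the domain, and a bounded supersolution
excludes blowup. The process $u$ is strong Markov. The letters $c,C$ denote
positive constants that may change from line to line.

\begin{lemma}\label{explode}
Let $H\ge0$ be nondecreasing with $\int^\infty d\xi/H(\xi)<\infty$, and let
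$K_0\ge0$. There is $L$ with the following property. If $\xi$ is a continuous real
process on $[0,T)$ with $d\xi\ge(H(\xi)-K_0)\,dt+\kappa\,dW$, then $T\le1$ on the
event $\{\xi_0\ge L,\ \min_{[0,1]}\kappa W\ge-1\}$. Moreover $\inf\xi=-\infty$
a.s.\ on $\{T=\infty\}$.
\end{lemma}

\begin{proof}
Choose $L_0$ with $\int_{L_0}^\infty d\xi/H<1$ and put $L=L_0+K_0+1$. On the given
event $\xi_t\ge L_0+\int_0^tH(\xi_s)\,ds$ for $t<T\wedge1$, which forces $T\le1$.
If $T=\infty$ and $\xi\ge-n$, then $\xi_j\ge-n-K_0+\kappa(W_j-W_{j-1})$ for all
integers $j\ge1$. By the Borel--Cantelli lemma there is a.s.\ a $j$ for which this
lower bound exceeds $L$ and $\kappa(W_t-W_j)\ge-1$ on $[j,j+1]$. This contradicts
the first assertion.
\end{proof}

In the rest of this section and in Section 4 we assume that $H(\xi):=g(e^\xi)$ is
of class $C^2$ and that, for some $0<\beta_1\le\beta_2$,
\begin{equation}\label{H}
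H(-\infty)=0,\qquad H'>0,\qquad \beta_1H'\le H''\le\beta_2H' .
\end{equation}
Integration gives $\beta_1H\le H'\le\beta_2H$. Every finite sum
$G(z)=\sum c_iz^{1+\alpha_i}$ with $c_i,\alpha_i>0$ satisfies \eqref{H}.

Let $X$ be the scalar diffusion of the introduction. Then $u\le X$, so
$q(f)\ge q_0(M)$. The process $\xi=\log X$ satisfies
$d\xi=(H(\xi)-\kappa^2/2)\,dt+\kappa\,dW$. Its scale function and
Lemma \ref{explode} give
\[
\Theta(\xi):=q_0(e^\xi)=\mathrm{const}\cdot\int_\xi^\infty
\exp\Big(y-\frac2{\kappa^2}\int_{-\infty}^yH\Big)\,dy,\qquad \Theta(-\infty)=1 .
\]
For $G(z)=z^{1+\beta}$ it follows that
\begin{equation}\label{q0}
q_0(M)\sim\mathrm{const}\cdot M^{1-\beta}e^{-2M^\beta/(\kappa^2\beta)}
\qquad\text{as }M\to\infty .
\end{equation}

\begin{lemma}\label{hazard}
The function $k=-\Theta'/\Theta$ satisfies $-1\le k-2H/\kappa^2\le\beta_2$.
Consequently $cH\le k\le CH$ and $\Theta\ge e^{-CH}$ on each half-line
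$[\xi_0,\infty)$.
\end{lemma}

\begin{proof}
Put $x=2H(\xi)/\kappa^2$. We have
$1/k(\xi)=\int_0^\infty\exp(y-2\kappa^{-2}\int_\xi^{\xi+y}H)\,dy$ and
$H(\xi)\le H(\xi+s)\le e^{\beta_2s}H(\xi)$ for $s\ge0$. Hence $1/k\le1/(x-1)$ if
$x>1$, and $1/k\ge\int_0^\infty e^{-xs}(1+\beta_2s)^{-1}ds\ge1/(x+\beta_2)$.
The rest follows because $k$ is positive and continuous, and
$\int_{-\infty}^\xi H\le H(\xi)/\beta_1$.
\end{proof}

\section{The probability of blowup for small initial values}

Put $\gamma=1+2\lambda_1/\kappa^2$ and $\varphi=\psi/\langle\psi,\psi\rangle$.
The Dirichlet heat kernel $p_t$ of $D$ satisfies (see \cite[Chapter 4]{Da})
\begin{equation}\label{IU}
p_t(x,y)\le C(1\wedge t)^{-(d+2)/2}\psi(x)\psi(y),\qquad
\lim_{t\to\infty}\,\sup_{x,y}\Big|\frac{e^{\lambda_1t}p_t(x,y)}{\varphi(x)\psi(y)}-1\Big|=0 .
\end{equation}

\begin{theorem}\label{small}
The limit $C_*=\lim_{\eps\downarrow0}\eps^{-\gamma}p(\eps\varphi)$ exists in
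$[0,\infty]$. It is positive and finite if and only if
\begin{equation}\label{OD}
\int^\infty\frac{dz}{G(z)}<\infty\qquad\text{and}\qquad\int_0^1\frac{G(z)}{z^2}\,dz<\infty .
\end{equation}
In this case, for every $B>0$ and uniformly in $\|f\|_\infty\le B$,
\[
p(f)=(C_*+o(1))\,\langle f,\psi\rangle^\gamma\qquad\text{as }\langle f,\psi\rangle\to0 .
\]
\end{theorem}

\begin{proof}
Let $N_t=e^{b_t-\lambda_1t}$. Then $N^\gamma$ is a martingale tending to $0$, so
$N$ reaches the level $\delta/\eps>1$ with probability $(\eps/\delta)^\gamma$.
The solution starting from $\eps\varphi$ is at least $\eps N_t\varphi$. By the
strong Markov property, $p(\eps\varphi)\ge(\eps/\delta)^\gamma p(\delta\varphi)$.
Thus $\eps^{-\gamma}p(\eps\varphi)$ increases to a limit $C_*$ as $\eps\downarrow0$.

If the first integral in \eqref{OD} diverges, the spatially constant
supersolutions of \eqref{rpde} are global, and $C_*=0$. Suppose that it converges.
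For $\Phi=G$ or $\Phi=G(\cdot/2)$, let $Y^\Phi$ solve
$dY=(\Phi(Y)-\lambda_1Y)\,dt+\kappa Y\,dW$. Its scale density is
\[
y^{\gamma-1}\exp\Big(\frac2{\kappa^2}\int_y^1\frac{\Phi(z)}{z^2}\,dz\Big).
\]
Hence the probability of reaching a fixed level from $\eps$, divided by
$\eps^\gamma$, has a positive limit as $\eps\downarrow0$. This limit is finite
exactly when the second integral in \eqref{OD} converges.

Take $f=\eps\varphi$. Since $g$ is nondecreasing,
$u\le Y^G\varphi/\|\varphi\|_\infty$ if $Y^G_0=\eps\|\varphi\|_\infty$. So
$C_*<\infty$ when the second integral converges. In the other direction, the
convex function $\int_0^zg$ lies between $G(z/2)$ and $G(z)$. By Jensen's
inequality, $m_t=\langle u(t),\psi\rangle$ satisfies
$dm\ge(G(m/2)-\lambda_1m)\,dt+\kappa m\,dW$. Therefore $m\ge Y^{G(\cdot/2)}$, where
this diffusion starts from $\eps$. By Lemma \ref{explode} applied to $\log m$,
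blowup has conditional probability at least $c$ once $m$ reaches $e^L$. So
$C_*>0$, and $C_*=\infty$ when the second integral diverges.

Now assume \eqref{OD}, which implies $g(0+)=0$. Let $\|f\|_\infty\le B$,
$m=\langle f,\psi\rangle$ and $0<\delta<1$. By \eqref{IU} we can fix $t$,
independent of $f$, such that
$(1-\delta)m\varphi\le e^{\lambda_1t}S_tf\le(1+\delta)m\varphi$. The Markov
property gives $p(f)\ge\EE\,p((1-\delta)mN_t\varphi)$. As $\EE N_t^\gamma=1$,
monotone convergence yields $p(f)\ge((1-\delta)^\gamma C_*-o(1))m^\gamma$.

For the upper bound put $s_0=m^{1/(d+2)}$. By \eqref{IU},
$\|S_sf\|_\infty\le Cm^{1/2}$ for $s\ge s_0$ and $m\le1$. Let $\Omega_m$ be the
event that $b_s\le1$ on $[0,s_0]$ and $e^{b_s}\le m^{-1/4}$ on $[0,t]$. Gaussian
tail bounds give $\PP[\Omega_m^c]=o(m^\gamma)$. On $\Omega_m$, for $s\le t$ and
small $m$,
\[
\Sigma(s):=\int_0^sg\big(2e^{b_r}\|S_rf\|_\infty\big)\,dr
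\le s_0\,g(2eB)+t\,g(Cm^{1/4})\le\log(1+\delta).
\]
Thus $e^{\Sigma(s)}S_sf$ is a supersolution of \eqref{rpde} on $[0,t]$, and
$u(t)\le(1+\delta)^2mN_t\varphi$. Since $p(\eps\varphi)\le C_*\eps^\gamma$ for all
$\eps$, we get $p(f)\le((1+\delta)^{2\gamma}C_*+o(1))m^\gamma$. Let $\delta\to0$.
\end{proof}

\section{Non explosion for large initial values}

Assume \eqref{H}. Put $V=g(M)(1-f/M)$ and
\[
\cE(f)=\inf\Big\{\int_D\big(|\nabla\phi|^2+V\phi^2\big)\,dx:\ \phi\in H_0^1(D),\ \|\phi\|_2=1\Big\}.
\]

\begin{theorem}\label{large}
There are $c,C>0$, depending only on $D$, $\kappa$ and $G$, such that for every
$0\le f\in L^\infty(D)$ with $M=\|f\|_\infty\ge1$,
\[
q_0(M)\,e^{c\,\cE(f)}\le q(f)\le q_0(M)\,e^{C\,\cE(f)} .
\]
\end{theorem}

We regard $\overline D$ as a proper subset of a large flat torus $\T$, with heat
semigroup $P_t$, and extend $f$ by zero. The inequalities of the next lemma are
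known in sharper forms \cite{LV,JM,GST}.

\begin{lemma}\label{calc}
For smooth $\phi>0$ on $\T$,
\[
\big\||\nabla\phi|^2/\phi\big\|_2\le3\sqrt d\,\|D^2\phi\|_2,\qquad
\|\Delta\phi\|_2\le\tfrac52\sqrt d\,\|\phi\,D^2\log\phi\|_2 .
\]
The first inequality extends to $\phi\ge0$, with the quotient set to $0$ where
$\phi=0$.
\end{lemma}

\begin{proof}
For any $w$ we have
$|\mathrm{div}(|\nabla w|^2\nabla w)|\le3\sqrt d\,|\nabla w|^2|D^2w|$. With
$\ell=\log\phi$, integration by parts gives
\[
\int\frac{|\nabla\phi|^4}{\phi^2}=\int\frac{\mathrm{div}(|\nabla\phi|^2\nabla\phi)}{\phi},\qquad
\int\phi^2|\nabla\ell|^4=-\frac12\int\phi^2\,\mathrm{div}(|\nabla\ell|^2\nabla\ell).
\]
Apply the Cauchy--Schwarz inequality and use
$\Delta\phi=\phi(\Delta\ell+|\nabla\ell|^2)$. For $\phi\ge0$ consider $\phi+\eps$.
\end{proof}

\begin{lemma}\label{absorb}
Let $0\le V\in L^\infty(\T)$, and suppose that the first eigenvalue $\mu$ of
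$-\Delta+V$ on $\T$ is positive. The solution of
$\partial_t\eta=\Delta\eta-\eta^2$, $\eta(0)=V$, satisfies
\[
\eta\Big(\frac{d+1}\mu,x\Big)\ge\frac{\mu}{6d(d+1)},\qquad x\in\T .
\]
\end{lemma}

\begin{proof}
Put $\alpha=1/(4d)$. Let $\lambda(t)$ be the first eigenvalue of
$-\alpha\Delta+\eta(t)$, with eigenfunction $\phi=e^\ell$, $\|\phi\|_2=1$. The
function $\lambda$ is continuous, $\lambda(0)\ge\alpha\mu$, and
$\lambda'=\int\phi^2(\Delta\eta-\eta^2)$ for $t>0$. Now
$\eta=\lambda+\alpha\Delta\phi/\phi=\lambda+\alpha(\Delta\ell+|\nabla\ell|^2)$ and
\[
\phi^2\Delta(\Delta\ell+|\nabla\ell|^2)=\mathrm{div}(\phi^2\nabla\Delta\ell)+2\phi^2|D^2\ell|^2 .
\]
Therefore, by Lemma \ref{calc},
\[
\lambda'=2\alpha\|\phi D^2\ell\|_2^2-\lambda^2+2\alpha\lambda\|\nabla\phi\|_2^2
-\alpha^2\|\Delta\phi\|_2^2\ge-\lambda^2 .
\]
At $t=1/\mu$ this gives $\lambda(t)\ge\mu/(5d)$.

Test $-\alpha\Delta+\eta(t)$ with the square root of the kernel of $P_s$ centred at
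$x$. Its Dirichlet integral is at most $d/(8s)$. Indeed this is the value on
$\R^d$, and by Cauchy--Schwarz periodization does not increase it. With $s=d/\mu$
we obtain $P_s\eta(t)(x)\ge\lambda(t)-1/(32s)\ge\mu/(6d)$. Finally
$\eta(r)\le1/r$, so $\partial_r\eta\ge\Delta\eta-\eta/r$, and
$\eta(t+s)\ge\frac t{t+s}P_s\eta(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
\emph{Step 1: passage to the torus.} Let $\mu$ be the first eigenvalue of
$-\Delta+V$ on $\T$, with eigenfunction $\phi>0$, $\|\phi\|_2=1$. Since
$V=g(M)\ge g(1)$ outside $D$, we have $\mu_0\le\mu\le\cE(f)$ with $\mu_0>0$
independent of $f$. Let $D_\delta$ be the set of points of $D$ at distance more
than $\delta$ from $\partial D$. Integration along the normals to $\partial D$
gives, for small $\delta$ and some $C_D\ge1$,
\[
\int_{\T\setminus D_\delta}\phi^2\le C_D\Big(\delta^2\int_\T|\nabla\phi|^2+\int_{\T\setminus D}\phi^2\Big)
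\le C_D\Big(\delta^2\mu+\frac\mu{g(M)}\Big).
\]
Suppose that
\begin{equation}\label{case}
\mu\le g(M)/(4C_D).
\end{equation}
Taking $\delta=c\mu^{-1/2}$, we find $\chi\in C_c^\infty(D)$ with
\[
0\le\chi\le1,\qquad|\nabla\chi|^2+|D^2\chi|\le C\mu,\qquad\|\chi\phi\|_2^2\ge1/2 .
\]
The test function $\chi\phi$ shows that $\cE(f)\le C\mu$. If \eqref{case} fails,
then $\cE(f)\le\lambda_1+g(M)\le C\mu$ as well. So it suffices to prove the theorem
with $\mu$ in place of $\cE(f)$.

\emph{Step 2: the lower bound.} Let $\QQ$ be $\PP$ conditioned on non-explosion of
$X=e^\xi$, where $X_0=M$. On $\mathcal F_t$ its density is
$\Theta(\xi_t)/\Theta(\xi_0)$ before explosion, and zero afterwards. Hence
\begin{equation}\label{doob}
q(f)\ge q_0(M)\,\EE_{\QQ}\big[q(u(t))/\Theta(\xi_t)\big],
\end{equation}
and the ratio inside the expectation is at least $1$. By Girsanov's theorem and
Lemma \ref{hazard}, there is a $\QQ$-Brownian motion $\widetilde W$ with
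\[
d\xi=\big(H-\kappa^2/2-\kappa^2k\big)(\xi)\,dt+\kappa\,d\widetilde W
=\big(-H(\xi)+O(1)\big)\,dt+\kappa\,d\widetilde W .
\]
By It\^o's formula and \eqref{H}, the process
\[
\Xi_s=\log\frac{H(\xi_s)}{H(\xi_0)}+\int_0^sH'(\xi_r)\,dr
\]
has bounded drift and diffusion coefficients under $\QQ$. Take
$t=(d+1)/\mu\le(d+1)/\mu_0$. For a suitable constant $C_0$, the event
$\mathcal A=\{\sup_{s\le t}|\Xi_s|\le C_0\}$ has $\QQ[\mathcal A]\ge1/2$.

Let $\bar u$ solve \eqref{spde} on $\T$, so that $u\le\bar u\le X$, and put
$\zeta=1-\bar u/X\in[0,1]$. Using $\log(1-\zeta)\le-\zeta$, Taylor's formula and
\eqref{H},
\[
\partial_s\zeta-\Delta\zeta=(1-\zeta)\big[H(\xi)-H(\xi+\log(1-\zeta))\big]
\ge H'(\xi)\zeta-CH(\xi)\zeta^2 .
\]
Therefore $\eta=H(\xi_0)\exp(-\int_0^sH'(\xi_r)\,dr)\,\zeta=e^{-\Xi_s}H(\xi_s)\zeta$
satisfies $\eta(0)=V$ and $\partial_s\eta\ge\Delta\eta-Ce^{\Xi_s}\eta^2$. On
$\mathcal A$, a fixed multiple of $\eta$ is a supersolution of the problem in
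Lemma \ref{absorb}. Writing $\zeta_*=\min_\T\zeta(t)$, we get
$H(\xi_t)\zeta_*\ge c\mu$ on $\mathcal A$.

In particular $H\ge cH(\xi_t)\ge c'\mu_0$ on $[\xi_t-1,\xi_t]$. Since
$u(t)\le e^{\xi_t-\zeta_*}$, Lemma \ref{hazard} gives
\[
\frac{q(u(t))}{\Theta(\xi_t)}\ge\exp\int_{\xi_t-\zeta_*}^{\xi_t}k\ge e^{c\mu}
\quad\text{on }\mathcal A .
\]
By \eqref{doob}, $q(f)/q_0(M)\ge(1+e^{c\mu})/2\ge e^{c\mu/2}$.

\emph{Step 3: a moving test function.} We turn to the upper bound. If
\eqref{case} fails, the bound follows from $q_0(M)\ge e^{-Cg(M)}$. So assume
\eqref{case}, and put
\[
t_1=\frac1{25\mu},\qquad\phi_t=\chi P_{t\wedge t_1}\phi,\qquad
\rho_t=\frac{\phi_t^2}{\|\phi_t\|_2^2},\qquad j(t)=\|\Delta P_t\phi\|_2^2 .
\]
The spectral theorem gives $\|P_t\phi-\phi\|_2^2\le t\mu$, $j(t)\le\mu/t$ and
$\int_0^\infty j\le\mu/2$. Also $j$ is bounded, because $\phi\in H^2(\T)$. It
follows that $\|\phi_t\|_2\ge1/2$ and, by Lemma \ref{calc},
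\[
\mathcal J_t:=\frac{4}{\|\phi_t\|_2^2}
\Big\|\partial_t\phi_t+\Delta\phi_t+\frac{|\nabla\phi_t|^2}{\phi_t}\Big\|_2^2
\le C\big(j(t)+\mu^2\big).
\]
Let $\theta=1\wedge\beta_1$ and $w=v^\theta$. By concavity,
$\partial_tw\ge\Delta w+\theta g(u)w$. For $t<T_f$ define
\[
m=\int w\rho_t,\qquad\sigma^2=\int\Big(\frac wm-1\Big)^2\rho_t,\qquad
Y=\frac1\theta\log m+b_t .
\]
We have $\int(\partial_t+\Delta)\rho_t=0$ and $\int(w-m)\rho_t=0$. Expanding the
derivatives of $\rho_t$ and applying Cauchy--Schwarz, we get
\[
\Big|\int w\,(\partial_t+\Delta)\rho_t\Big|=\Big|\int(w-m)(\partial_t+\Delta)\rho_t\Big|
\le m\sigma\sqrt{\mathcal J_t}.
\]
By \eqref{H}, $g(u)=H(\theta^{-1}\log w+b_t)$ is a convex function of $w$. Hence
$g(u)\ge H(Y)+\theta^{-1}H'(Y)(w/m-1)$, and
\[
\frac{m'}m\ge\theta H(Y)+H'(Y)\sigma^2-\sigma\sqrt{\mathcal J_t}
\ge\theta H(Y)-\frac{\mathcal J_t}{4H'(Y)} .
\]
We conclude that
\begin{equation}\label{Y}
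dY\ge\Big(H(Y)-\frac{\kappa^2}2-C_1\frac{j(t)+\mu^2}{H(Y)}\Big)dt+\kappa\,dW .
\end{equation}
At time zero $\rho_0\le2\phi^2$, so
$\int(f/M)^\theta\rho_0\ge1-2\mu/g(M)\ge1/2$. Thus
$0\le\log M-Y_0\le C\mu/g(M)$, and Lemma \ref{hazard} gives
$\Theta(Y_0)\le e^{C\mu}q_0(M)$.

\emph{Step 4: the upper bound.} It remains to prove
$q(f)\le e^{C\mu}\Theta(Y_0)$. Define $y_*$ by $H(y_*)=\mu$, so that
$\Theta(y_*)\ge e^{-C\mu}$. If $Y_0\le y_*$ we are done. Otherwise let $\tau$ be
the hitting time of $y_*$ by $Y$. By \eqref{Y} and Lemma \ref{explode},
$\tau<\infty$ a.s.\ on $\{T_f=\infty\}$. For $y\ge y_*$ put
\[
\Psi(y)=-\int_y^\infty\Theta'(s)\exp\Big(\frac{2C_1}{\kappa^2}\int_{y_*}^s\frac{\mu^2}H\Big)\,ds .
\]
The exponential factor is increasing, and $\int_{y_*}^\infty\mu^2/H\le\mu/\beta_1$.
Hence $\Theta\le\Psi\le e^{C\mu}\Theta$ and $0\le-\Psi'/\Psi\le k\le CH$. Moreover
\[
\frac{\kappa^2}2\Psi''+\Big(H-\frac{\kappa^2}2-\frac{C_1\mu^2}H\Big)\Psi'=0 .
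\]
By \eqref{Y}, $\Psi(Y_t)\exp(-C_2\int_0^tj)$ is a nonnegative local
supermartingale up to $\tau\wedge T_f$, for a suitable $C_2$. Optional stopping and
Fatou's lemma yield
\[
q(f)\le\PP[\tau<T_f]\le e^{C_2\mu/2}\,\Psi(Y_0)/\Psi(y_*)\le e^{C\mu}\Theta(Y_0).\qedhere
\]
\end{proof}

\noindent\textbf{Remark.} Let $\|f\|_\infty=1$ and $A\to\infty$. If $f=1$ on a
ball, then $\cE(Af)$ is bounded, so $q(Af)\asymp q_0(A)$. If
$1-f(x)\asymp|x-z|^n$ on $D$, for some $z\in D$ and $n>0$, then scaling gives
$\log(q(Af)/q_0(A))\asymp g(A)^{2/(n+2)}$.

\section{A variational formula}

From now on $G(z)=z^{1+\beta}$. Equation \eqref{rpde} becomes
$\partial_tv=\Delta v+hv^{1+\beta}$ with $h=e^{\beta b}$. A \emph{control} is a
function $0\le a\in L^2(0,\infty)$, and its \emph{cost} is $\frac12\int a^2$.
Consider the deterministic problem
\begin{equation}\label{control}
\partial_ty=\Delta y+y^{1+\beta}-a(t)y,\qquad y(0)=f,\qquad y|_{\partial D}=0 .
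\end{equation}
Its solution is $y=e^bv$ for the path $b=-\int_0^\cdot a$. We call $a$
\emph{admissible on} $[0,t]$ if $y$ is bounded there, and \emph{admissible} if this
holds for all $t$. Let $I_t(f)$ and $I(f)$ be the corresponding infima of the cost.

\begin{theorem}\label{var}
There is $C=C(\beta,\kappa)$ such that, whenever $M=\|f\|_\infty\ge1$,
\[
\big|\log q(f)+\kappa^{-2}I(f)\big|\le CM^{\beta/3}.
\]
\end{theorem}

We need two observations. First, with $r(t)=(M^{-\beta}+\beta t)^{-1}$, the
function $r^{1/\beta}$ is a supersolution of \eqref{control} for $a=2r$. This
control has cost $2M^\beta/\beta$, so
\begin{equation}\label{ode}
I(f)\le2M^\beta/\beta .
\end{equation}
Second, let $v_0,v_1$ correspond to the data $(f_0,b^0)$ and $(f_1,b^1)$, and let
$0<\lambda<1$. By H\"older's inequality in the mild form of the equation,
$v_0^{1-\lambda}v_1^\lambda$ is a supersolution for
$(f_0^{1-\lambda}f_1^\lambda,(1-\lambda)b^0+\lambda b^1)$. Hence the paths $b$ for
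which $v$ is bounded on $[0,t]$ form a convex set, and so do the admissible
controls. Also $\eps\mapsto I(e^\eps f)$ is convex. With \eqref{ode} this gives
\begin{equation}\label{lip}
I(e^\eps f)\le I(f)+C\eps M^\beta,\qquad0\le\eps\le1 .
\end{equation}

\begin{lemma}\label{margin}
If $a$ is admissible on $[0,t]$ and $\tilde a$ is any control, then the solution
of \eqref{control} with control $a+\tilde a$ satisfies
\begin{equation}\label{univ}
\|y(t)\|_\infty^\beta\le\Big(\beta\int_0^t\big(1-e^{-\beta\int_0^s\tilde a}\big)\,ds\Big)^{-1}.
\end{equation}
Moreover $0\le I(f)-I_t(f)\le K/t$, where $K$ depends only on $\beta$.
\end{lemma}

\begin{proof}
Let $h,v$ belong to $a$, let $\tilde h=h\exp(-\beta\int_0^\cdot\tilde a)$, and put
$m(s)=\beta\int_0^s(h-\tilde h)$. The function $\tilde v=v(1+mv^\beta)^{-1/\beta}$
is concave in $v$, and differentiation gives
\[
\partial_s\tilde v-\Delta\tilde v\ge(h-m'/\beta)\,\tilde v^{1+\beta}=\tilde h\,\tilde v^{1+\beta}.
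\]
Thus $y(t)^\beta\le\tilde h(t)\tilde v(t)^\beta\le h(t)/m(t)$. As $h$ is
nonincreasing, \eqref{univ} follows.

Now take $\tilde a=(2/t)1_{[t/2,t]}$, so that $y(t)^\beta\le C/t$. Continuing after
time $t$ with the control used in \eqref{ode}, we obtain
\[
I\le\frac12\int_0^ta^2+\Big(\frac2t\int_{t/2}^ta^2\Big)^{1/2}+\frac Ct .
\]
Along a minimizing sequence for $I_t$ we have
$\frac12\int_{t/2}^ta^2\le I-I_{t/2}+o(1)$. Hence $e(t)=t(I-I_t)$ satisfies
$e(t)\le C+2\sqrt{2e(t/2)}$. Since $e$ is bounded on bounded intervals, taking
suprema over such intervals gives $e\le K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{var}]
Put $R=M^\beta$. For the upper bound on $q$ take $t=R^{-1/3}$. Let $\mathcal C$ be
the set of $w\in C[0,t]$, $w(0)=0$, for which $v$ is bounded on $[0,t]$ when
$b_s=\kappa w(s)-\kappa^2s/2$. This set is open and convex. By the Hahn--Banach
theorem it contains $\bar w=\EE[W\mid W\in\mathcal C]$. Put
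$\ell=-\log\PP[W\in\mathcal C]$, so that $\ell\le-\log q(f)\le CR$ by \eqref{q0}.
For every step function $\vartheta$, Jensen's inequality gives
\[
\int_0^t\vartheta\,d\bar w\le\log\EE\big[e^{\int_0^t\vartheta\,dW}\mid W\in\mathcal C\big]
\le\frac12\int_0^t\vartheta^2+\ell .
\]
So $\bar w$ is absolutely continuous and $\frac12\int_0^t(\bar w')^2\le\ell$. By
comparison, $(\kappa^2/2-\kappa\bar w')^+$ is admissible on $[0,t]$.
Lemma \ref{margin} now gives
\[
I(f)\le\tfrac12\big(\kappa\sqrt{2\ell}+\kappa^2\sqrt t/2\big)^2+K/t
\le-\kappa^2\log q(f)+CR^{1/3}.
\]

For the lower bound put $\sigma(s)=(s+1/R)^{2/3}$ and $\eps=\sigma(0)=R^{-2/3}$.
Choose $a$ admissible for $e^\eps f$, with cost at most $I(e^\eps f)+1$. By
\eqref{lip} this cost is at most $I(f)+CR^{1/3}$. By Lemma \ref{margin} and
\eqref{ode}, $\int_s^\infty a^2\le C/(s+1/R)$ for $0\le s\le1$. Divide $[0,1]$ into
the intervals $B_j$ on which $s_j\le s+1/R\le2s_j$, where $s_j=2^j/R$, $j\ge0$. Then
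\[
\int_{B_j}a^2\le Cs_j^{-1},\qquad\int_{B_j}(1+\sigma')^2\le Cs_j^{1/3},\qquad
\sum_js_j^{-1/3}\le CR^{1/3}.
\]
By Cauchy--Schwarz on each $B_j$, the function $\hat a=a+1+\sigma'$ satisfies
$\frac12\int_0^1\hat a^2\le I(f)+CR^{1/3}$.

Let $\mathcal B$ be the event that $|\kappa W_s+\int_0^s\hat a|\le\sigma(s)$ for all
$s\le1$. On $\mathcal B$ we have $b_s\le\eps-\int_0^s(a+1)$. So on $[0,1]$, $u$ lies
below the solution of \eqref{control} with datum $e^\eps f$ and control $a+1$, and
$u(1)\le C$ by \eqref{univ}. Therefore $q(f)\ge q_0(C)\PP[\mathcal B]$. The
Cameron--Martin formula and the symmetry of $W$ give
\[
\PP[\mathcal B]\ge\exp\Big(-\frac1{2\kappa^2}\int_0^1\hat a^2\Big)\,
\PP\big[|\kappa W_s|\le\sigma(s)\text{ for all }s\le1\big].
\]
The last event occurs if, on each $B_j$, $W$ stays within $cs_j^{2/3}$ of its value
at the left endpoint. These conditions are independent, and
$\PP[\sup_{[0,s]}|W|\le x]\ge e^{-\pi^2s/(8x^2)}$. So the last probability is at
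least $\exp(-C\sum_js_j^{-1/3})\ge e^{-CR^{1/3}}$.
\end{proof}

\section{The second term for smooth initial values}

Let $0\le f\in C^2(D)\cap C(\overline D)$ vanish on $\partial D$ and have maximum
$1$. Let $\mathcal Z=\{f=1\}$. For $z\in\mathcal Z$, $L>0$ and a function $Q\ge0$ on
$\R^d$, put
\[
Q_z(x)=-\frac\beta2\langle D^2f(z)x,x\rangle,\qquad
U_{L,Q}=\Big(\frac{L^2}{L+Q}\Big)^{1/\beta}.
\]
Consider \eqref{control} on $\R^d$ with the initial values $U_{L,Q_z}$,
$z\in\mathcal Z$. Let $J(L)$ be the infimum of the cost over controls that keep these
solutions bounded on every finite time interval, uniformly in $z$. As in
\eqref{ode}, $J(L)\le2L/\beta$.

\begin{theorem}\label{second}
The limit $\Gamma=\lim_{L\to\infty}(2L/\beta-J(L))$ exists in $[0,\infty)$, and
\[
\log q(Af)=-\frac2{\kappa^2\beta}A^\beta+\frac{\Gamma+o(1)}{\kappa^2}A^{\beta/2}
\qquad\text{as }A\to\infty .
\]
Moreover $\Gamma>0$ if and only if $\Delta f(z)<0$ for all $z\in\mathcal Z$.
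\end{theorem}

\begin{proof}
\emph{Step 1: reduction.} Put $\omega=A^{\beta/2}$ and
$\Gamma_\omega=2\omega/\beta-I(Af)/\omega\ge0$. By Theorem \ref{var} it is enough
to prove $\Gamma_\omega\to\Gamma$ and the criterion for positivity. Theorems
\ref{large} and \ref{var}, with \eqref{q0}, give
\begin{equation}\label{GE}
c\,\cE(Af)/\omega-o(1)\le\Gamma_\omega\le C\,\cE(Af)/\omega+o(1).
\end{equation}
By truncating $f^{-\beta}-1$ smoothly we obtain $0\le F\in C^2(\R^d)$ that vanishes
exactly on $\mathcal Z$, is constant outside a compact subset of $D$, and satisfies
$f^\beta\le1/(1+F)$, with equality on a compact neighbourhood
$\mathcal N\subset D$ of $\mathcal Z$. Then $1-f\asymp F$ on $D$, and $Q_z$ is the
second order Taylor polynomial of $F$ at $z$. Since $F\ge0$ and $D^2F$ is bounded,
$|\nabla F|^2\le CF$.

The potential in $\cE(Af)$ is $\omega^2(1-f)$. A test function of width
$\omega^{-1/2}$ around $z\in\mathcal Z$ gives $\cE(Af)\le C\omega$, so
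$\Gamma_\omega\le C$. If $\Delta f(z)=0$, then $Q_z=0$, and widths $n\omega^{-1/2}$
with $n$ large give $\cE(Af)=o(\omega)$. If $\Delta f<0$ on $\mathcal Z$, then
$\Delta F\ge c-CF$. For the normalized first eigenfunction $\phi$ we then have
\[
c-C\,\frac{\cE(Af)}{\omega^2}\le\int\phi^2\Delta F
\le C\|\nabla\phi\|_2\|\sqrt F\phi\|_2\le C\,\frac{\cE(Af)}\omega ,
\]
so $\cE(Af)\ge c\omega$. In view of \eqref{GE}, only the convergence remains to be
proved.

Equation \eqref{control} is invariant under the scaling
\begin{equation}\label{scale}
y\mapsto\lambda^{1/\beta}y(\lambda t,\sqrt\lambda\,x),\qquad a\mapsto\lambda a(\lambda t),
\end{equation}
which multiplies the cost by $\lambda$. Take $\lambda=1/\omega$ and put
$F_\omega(x)=\omega F(x/\sqrt\omega)$. The problem for $Af$ becomes a problem on
$\sqrt\omega D$, with infimal cost $2\omega/\beta-\Gamma_\omega$. Its initial value
$y_0$ satisfies $y_0\le U_{\omega,F_\omega}$, with equality on
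$\sqrt\omega\mathcal N$. We work with this problem and write
$r(s)=(\omega^{-1}+\beta s)^{-1}$. Below, $L$ is large and fixed, $\omega>L$ tends to
infinity, and $C$ depends on neither.

\emph{Step 2: a lower bound for $\Gamma_\omega$.} A function $Z^{-1/\beta}$ is a
supersolution of \eqref{control} if
\[
\partial_sZ\le\Delta Z-(1+1/\beta)|\nabla Z|^2/Z-\beta+\beta aZ .
\]
For $Z=(r+F_\omega)/r^2$ we have $\partial_sZ=2\beta rZ-\beta$, and the first two
terms on the right add up to at least $-C/r^2\ge-CZ/r$. So $U_{r(s),F_\omega}$ is a
supersolution for the control $2r+C/r$. We use this control until $r=L$. This costs
at most $2(\omega-L)/\beta+C/L$, and leaves the solution below $U_{L,F_\omega}$.

Let $a$ be a control allowed in the definition of $J(L)$. Fix $T$, and let $B$ bound
the corresponding solutions on $[0,T]$. We claim that, for large $\omega$, the
solution $y^\omega$ on $\R^d$ with datum $U_{L,F_\omega}$ and control $a$ stays below
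$B+2$ on $[0,T]$. Otherwise, along a sequence, its norm first reaches $B+2$ at a
time $s_\omega\le T$, and $y^\omega(s_\omega,x_\omega)\ge B+1$ for some $x_\omega$.

After passing to a subsequence there are two cases. If
$F_\omega(x_\omega)\to\infty$, then $F_\omega(x_\omega+\cdot)\to\infty$ locally
uniformly, because the functions $\sqrt{F_\omega}$ are uniformly Lipschitz. If
$F_\omega(x_\omega)$ is bounded, we may assume
$x_\omega/\sqrt\omega\to z\in\mathcal Z$ and, by Taylor's formula, that
$F_\omega(x_\omega+\cdot)$ converges locally uniformly to a nonnegative polynomial
with quadratic part $Q_z$. Such a polynomial is at least $Q_z(\cdot-x_0)$ for some
$x_0$. In both cases, for suitable $z$ and $x_0$, the uniformly bounded functions
\[
\delta_\omega=\big(U_{L,F_\omega}(x_\omega+\cdot)-U_{L,Q_z}(\cdot-x_0)\big)^+
\]
tend to $0$ locally uniformly. The difference of the two solutions satisfies a
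linear equation on $[0,s_\omega]$, with potential at most
$C_B=(1+\beta)(B+2)^\beta$. Hence
$y^\omega(s_\omega,x_\omega)\le B+e^{C_BT}(e^{s_\omega\Delta}\delta_\omega)(0)=B+o(1)$,
a contradiction. This proves the claim.

Concatenating the two controls and applying Lemma \ref{margin}, we get, for large
$\omega$,
\[
\frac{2\omega}\beta-\Gamma_\omega\le\frac{2(\omega-L)}\beta+\frac CL+\frac12\int a^2+\frac KT .
\]
As $a$ and $T$ are arbitrary,
\begin{equation}\label{liminf}
\liminf_{\omega\to\infty}\Gamma_\omega\ge2L/\beta-J(L)-C/L .
\end{equation}
In particular $0\le2L/\beta-J(L)\le C$.

\emph{Step 3: an upper bound for $\Gamma_\omega$.} Let $a=a_\omega$ be admissible,
with cost within $1/\omega$ of the infimum. The control $2r$ is admissible with cost
$2\omega/\beta$, and $(a+2r)/2$ is admissible by convexity. The parallelogram law
gives $\|a-2r\|_2^2\le4(\Gamma_\omega+1/\omega)\le C$. Therefore
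\[
\ell(s):=\omega\exp\Big(-\frac\beta2\int_0^sa\Big)\le r(s)\,e^{C\sqrt s},
\]
and $\ell$ reaches $L$ at a time $s=s_\omega\le C/L$. Note that $h=\ell^2/\omega^2$.

Let $S^\omega$ be the Dirichlet semigroup of $\sqrt\omega D$. By Jensen's
inequality, $n(t)=S^\omega_{s-t}v(t)(x)$ satisfies $n'\ge hn^{1+\beta}$. Hence
$v(s)^{-\beta}\le(S^\omega_sy_0)^{-\beta}-\beta\int_0^sh$. Applying $S_t$ to a $C^2$
cutoff of $f$ shows that $S_tf\ge f-Ct$ on $\mathcal N$. It follows that
\[
0<L^2y(s)^{-\beta}\le\omega+F_\omega+Cs-\beta\int_0^s\ell^2
\qquad\text{on }\sqrt\omega\mathcal N .
\]
Put $Y_\omega=\omega-\beta\int_0^s\ell^2+C_3/L$, with $C_3$ a large constant. Since
$F_\omega$ vanishes on $\sqrt\omega\mathcal Z$, we obtain
\begin{equation}\label{below}
Y_\omega\ge\frac1L,\qquad y(s)^\beta\ge\frac{L^2}{Y_\omega+F_\omega}
\quad\text{on }\sqrt\omega\mathcal N .
\end{equation}
Next integrate $\frac12a^2\ge2a\ell-2\ell^2=-\frac4\beta\ell'-2\ell^2$ over $[0,s]$.
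This gives $\frac12\int_0^sa^2\ge\frac2\beta(\omega-2L+Y_\omega)-C/L$, so
\begin{equation}\label{split}
0\le\Gamma_\omega\le\frac{4L}\beta-\frac{2Y_\omega}\beta-\frac12\int_{s_\omega}^\infty a_\omega^2+\frac CL .
\end{equation}
Thus $Y_\omega$ and the last integral are bounded for fixed $L$. Along a sequence
realizing $\limsup\Gamma_\omega$, we may assume that $Y_\omega\to Y>0$ and that
$a_\omega(s_\omega+\cdot)$ converges weakly in $L^2$ to a control $a_\infty$.

Fix $\delta>0$. Consider the solutions on $\sqrt\omega D$ with datum
$(L^2/(Y_\omega+F_\omega))^{1/\beta}1_{\sqrt\omega\mathcal N}$ and control
$a_\omega(s_\omega+\cdot)+\delta1_{[0,1]}$. They are bounded uniformly in time and in
$\omega$. For small times this holds because the data are bounded, and for later
times it follows from \eqref{below} and \eqref{univ}. Centre these solutions at
$\sqrt\omega z$, where $z\in\mathcal Z$. The Dirichlet heat kernels converge to the
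Gaussian kernel, and the primitives of the controls converge pointwise. By Fatou's
lemma in the mild form, the lower limit is a supersolution on $\R^d$ for the datum
$(L^2/(Y+Q_z))^{1/\beta}$ and the control $a_\infty+\delta1_{[0,1]}$. Its bound does
not depend on $z$.

This datum is the image of $U_{L,Q_z}$ under \eqref{scale} with $\lambda=L/Y$.
Letting $\delta\to0$, we get $\frac12\int a_\infty^2\ge(L/Y)J(L)$. By \eqref{split}
and weak lower semicontinuity,
\[
\limsup_{\omega\to\infty}\Gamma_\omega
\le\frac{4L}\beta-\frac{2Y}\beta-\frac LYJ(L)+\frac CL
\le\frac{4L}\beta-2\sqrt{\frac{2L}\beta J(L)}+\frac CL .
\]
Since $2L/\beta-J(L)$ is bounded, the right side is at most $2L/\beta-J(L)+C/L$.
Together with \eqref{liminf}, letting $L\to\infty$ shows that $\Gamma_\omega$ and
$2L/\beta-J(L)$ converge to the same limit.
\end{proof}

\noindent\textbf{Remarks.} 1) By Dufresne's identity \cite{Du}, for $\nu\ge0$ the
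variable $\beta\int_0^\infty e^{\beta(b_t-\nu t)}dt$ has the law of
$2/(\kappa^2\beta Z)$, where $Z$ has the gamma distribution with shape
$(1+2\nu/\kappa^2)/\beta$. Let $f$ be as in Theorem \ref{second}. The logarithm of
the upper bound in \eqref{DL} for $q(Af)$ is then equivalent to
$-2\langle f,\psi\rangle^\beta A^\beta/(\kappa^2\beta)$, and
$\langle f,\psi\rangle<1$. On the other hand $\|S_tf\|_\infty\ge e^{-\nu t}$ for some
$\nu$ and all $t$, so the lower bound in \eqref{DL} is at most $A^Cq_0(A)$. If
$\Gamma>0$, then conditionally on global existence the criterion of
\cite[Theorem 5]{DL} holds with probability at most $\exp(-cA^{\beta/2})$ for
large $A$.

2) Suppose only that $G(z)\le\Lambda z^{1+\beta}$, as in \cite[Section 4]{DL}. By
comparison, $q(f)$ is at least the corresponding probability for the pure power and
the datum $\Lambda^{1/\beta}f$. All our lower bounds for $q$ therefore carry over.
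The upper bounds carry over in the same way when $G(z)\ge\Lambda z^{1+\beta}$.

3) The constants $C_*$ and $\Gamma$ are characterized by limits, and we have no
closed form for them. We do not know whether the exponent $\beta/3$ in
Theorem \ref{var} is optimal, and we have not determined $q(Af)$ up to a factor
$1+o(1)$.

\end{document}
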